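\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{thm:main} (short form)}
\newcommand{\Rk}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sqK}{\mathrm{SqK}}

\title{Two Axioms Suffice for the Squared Kemeny Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Squared Kemeny rule aggregates weighted rankings by minimizing the weighted
sum of squared swap distances. \citet{LPW24} characterized it by neutrality,
continuity, reinforcement, and 2-Rankings-Proportionality (2RP), and left open
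whether the first two axioms are needed. We show that both can be dropped:
reinforcement and 2RP alone characterize the rule. If voters have names,
anonymity follows as well.

The result is one case of a more general theorem. Instead of rounding to the
nearest integer, as 2RP does, let the compromise between two rankings be given by
an arbitrary monotone system of thresholds. We prove that such a system extends
to a reinforcing rule if and only if it is a divisor method. The extension is
unique, and it minimizes a strictly convex function of the swap distance. In
particular, with real weights and at least three alternatives, the $p$-Kemeny
rule is determined by reinforcement and its behavior on two rankings if and only
if $p>1$. Finally, we show by counterexamples that several further weakenings of
the axioms are impossible.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a site that lists apartments and lets its visitors say how much they
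care about rent and how much about commuting time. Suppose that the two resulting
rankings disagree on ten pairs of apartments, and that a visitor puts weight 70\%
on rent. A natural answer is a ranking that follows rent on seven of these pairs
and commuting time on three. Once a third criterion is added, no answer is this
obvious. We show that the answer for two criteria, together with one consistency
requirement, determines the answer for any number of criteria.

Formally, a \emph{profile} $R$ gives a weight $R(z)$ to every ranking $z$, and a
\emph{social preference function} (SPF) maps every profile to a non-empty set of
rankings. Write $d(z,x)$ for the number of pairs of alternatives that $z$ and $x$
order differently. The \emph{Squared Kemeny rule}, which goes back to
\citet{Kem59}, is
\[
  \sqK(R)=\arg\min_{x}\ \textstyle\sum_z R(z)\,d(z,x)^2 .
\]
\citet{LPW24} observed that on profiles with two rankings it splits the disputed
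pairs in proportion to the weights, rounded to the nearest integer. They call this
property \emph{2-Rankings-Proportionality} (2RP). Their main result (Theorem~3.2
of their paper) says that $\sqK$ is the only SPF satisfying neutrality,
continuity, reinforcement, and 2RP. Here, \emph{reinforcement} asks that if the
outputs for two profiles overlap, then the output for their sum is this overlap.
They leave open whether neutrality or continuity can be omitted.

As far as we know, this is still the strongest characterization of the rule.
Later work on proportional rank aggregation has designed other rules with better
representation guarantees \citep{Led25,ALS26} and has characterized sequential
scoring rules \citep{Led26}.

\subsection*{A Characterization With Two Axioms}

We answer the question for both axioms at once.

\begin{maintheorem}
The Squared Kemeny rule is the only SPF that satisfies reinforcement and 2RP.
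\end{maintheorem}

Only half of 2RP is needed. If a reinforcing SPF always \emph{includes} the
proportional rankings in its output, then it is either $\sqK$ or the rule that
always returns every ranking. In the model with named voters, the two axioms also
imply anonymity (Theorem~\ref{thm:voters}).

\citet[Theorem~3.3]{LPW24} do without neutrality when the SPF is assumed to be a
ranking scoring function in the sense of \citet{CRX09}. That assumption implies
both reinforcement and continuity. Reinforcement by itself gives only pairwise
comparisons between outcomes, which need not come from a common score
\citep{Piv13}. Our task is to show that 2RP forces them to fit together.

\subsection*{Other Ways to Compromise Between Two Rankings}

Splitting $n$ disputed pairs between two rankings is an apportionment problem with
two parties and $n$ seats, and 2RP solves it by the Sainte-Lagu\"e method
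\citep[see][]{BY01}. Our general result, Theorem~\ref{thm:general}, does not
prescribe a method. It allows the weights at which seats change hands to be
arbitrary, subject to monotonicity, and shows that reinforcement forces them to
come from a divisor method. The SPF must then minimize
$\sum_z R(z)\,\phi(d(z,x))$ for the corresponding strictly convex function $\phi$.
If nothing is assumed about ties between the two parties, the conclusion holds up
to tie-breaking.

This covers the $p$-Kemeny rules, with $\phi(k)=k^p$, whose study was suggested by
\citet{LPW24}. The statement holds for every $p>1$ and fails for every $p\le1$,
including the Kemeny rule (Corollary~\ref{cor:p}). Related results are known in
other domains. \citet{LS21} characterize approval-based committee rules by their
behavior on party-list profiles, assuming symmetry and continuity as well as
consistency, and \citet{MMO12} characterize the $\ell_p$-function on trees.

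\subsection*{Proof Strategy}

Following \citet{You75} and \citet{YL78}, we separate the profiles at which two
given rankings win by a hyperplane. From \citet{LPW24} we take three ideas: to
compute the hyperplanes of adjacent rankings first, to extract sign information
from profiles consisting of a ranking and its reverse, and to perturb a profile at
which a whole single-crossing sequence is tied.

The remaining ingredients are different. We obtain the tie at the uniform profile
from comparisons of adjacent rankings, rather than from neutrality. We construct
the tied sequence for every strictly convex $\phi$ from a positive definite
matrix, rather than from an identity for squares. Finally, we replace continuity
by a dimension count: the profiles at which two rankings are both selected span an
entire hyperplane, which leaves no room for tie-breaking.

\section{The Model}

Let $A$ be a set of $m\ge2$ alternatives and $\Rk$ the set of linear orders on
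$A$, called \emph{rankings}. The \emph{swap distance} $d(x,y)$ counts the pairs of
alternatives that $x$ and $y$ order differently. Put $D=\binom m2$, and let
$\bar z$ be the reverse of $z$. Two rankings are \emph{adjacent} if their distance
is $1$. We use the following standard facts.
\begin{enumerate}
\item[(P1)] The adjacency graph is connected and bipartite, and $d$ is its
shortest-path distance.
\item[(P2)] $d(z,x)+d(x,\bar z)=D$ for all $x,z\in\Rk$.
\item[(P3)] The number of rankings at distance $k$ from $x$ does not depend on $x$.
\end{enumerate}
For $z\ne z'$ with $n=d(z,z')$ and $0\le k\le n$, the $k$-th \emph{layer} between
$z$ and $z'$ is the non-empty set
\[
  L_k(z,z')=\{x\in\Rk : d(z,x)=k \text{ and } d(x,z')=n-k\}.
\]
By (P2), $L_k(z,\bar z)$ consists of all rankings at distance $k$ from $z$. A
\emph{chain}, or maximal single-crossing sequence, is a sequence
$\gamma_0,\dots,\gamma_D$ with $d(\gamma_i,\gamma_j)=|i-j|$. For all $x,y$ there
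is a chain with $\gamma_0=x$ and $\gamma_{d(x,y)}=y$, obtained by joining shortest
paths from $x$ to $y$ and from $y$ to $\bar x$.

Weights come from a fixed subfield $\F$ of $\mathbb R$. The model of \citet{LPW24}
is the case $\F=\mathbb Q$. A \emph{profile} is a non-zero vector
$R\in\F_{\ge0}^{\Rk}$. An \emph{SPF} $f$ assigns to every profile a non-empty set
$f(R)\subseteq\Rk$, such that $f(\lambda R)=f(R)$ for all positive $\lambda\in\F$.
This is equivalent to normalizing the weights to sum to $1$. The \emph{trivial}
SPF always returns $\Rk$. We write $\delta_z$ for the unit vector of $z$ and $\one$
for the all-ones vector. A \emph{two-ranking profile} is a positive multiple of
\[
  R_w(z,z')=(1-w)\,\delta_z+w\,\delta_{z'},\qquad z\ne z',\quad w\in(0,1)\cap\F .
\]

A \emph{convex cost function} is a map $\phi\colon\{0,\dots,D\}\to\mathbb R$ with
$\phi(0)=0$ whose increments $g(k)=\phi(k+1)-\phi(k)$ satisfy
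$1=g(0)<g(1)<\dots<g(D-1)$. Given $\phi$, we define for every
$v\in\mathbb R^{\Rk}$ and every profile $R$
\[
  C_v(x)=\textstyle\sum_z v(z)\,\phi(d(z,x)),\qquad f_\phi(R)=\arg\min_{x} C_R(x).
\]
The choice $\phi(k)=k^2$, with $g(k)=2k+1$, gives $\sqK$. By (P3), $C_{\one}$ is
constant.

\section{Axiomatic Analysis}

Section~\ref{sec:two} describes the requirements that we place on two-ranking
profiles, and Section~\ref{sec:char} combines them with reinforcement.
Section~\ref{sec:voters} treats named voters, and Section~\ref{sec:limits} examines
whether the axioms can be weakened further.

\subsection{2-Rankings-Proportionality and Threshold Systems}\label{sec:two}

Throughout this subsection, $n$ denotes $d(z,z')$.

\paragraph{2-Rankings-Proportionality.}
An SPF $f$ satisfies \emph{2RP} if, for every two-ranking profile,
\begin{equation}\label{eq:2rp}
  f(R_w(z,z'))=\bigcup\bigl\{L_k(z,z') : |k-wn|\le\tfrac12\bigr\}.
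\end{equation}
This agrees with the definition of \citet{LPW24}, because $d(z,x)+d(x,z')$ always
has the parity of $n$. We say that $f$ satisfies \emph{inclusive 2RP} if
\eqref{eq:2rp} holds with $\supseteq$ in place of equality.

\paragraph{Threshold systems.}
A \emph{threshold system} $\tau$ consists of real numbers $\tau^n_k$, for
$1\le k\le n\le D$, such that
\[
  0<\tau^n_1<\dots<\tau^n_n<1\quad\text{for all } n,
  \qquad\text{and}\qquad
  \tau^1_1<\tau^2_2<\dots<\tau^D_D .
\]
We set $\tau^n_0=0$ and $\tau^n_{n+1}=1$. The number $\tau^n_k$ is the weight that a
ranking needs in order to win $k$ out of $n$ disputed pairs. The second condition
says that winning all disputed pairs gets harder as their number grows, which is a
strict form of one instance of house monotonicity. An SPF $f$ \emph{follows} $\tau$
if
\begin{equation}\label{eq:follow}
  L_k(z,z')\subseteq f(R_w(z,z'))
  \qquad\text{whenever}\quad \tau^n_k<w<\tau^n_{k+1}.
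\end{equation}
It follows $\tau$ \emph{with ties} if all thresholds lie in $\F$ and the inclusion
holds whenever $\tau^n_k\le w\le\tau^n_{k+1}$. Thus, inclusive 2RP means following
$\tau^n_k=(2k-1)/(2n)$ with ties.

\medskip
Every convex cost function $\phi$ defines a threshold system $\tau^\phi$ by
\begin{equation}\label{eq:divisor}
  \tau^n_k=\frac{g(k-1)}{g(k-1)+g(n-k)} .
\end{equation}
This is the two-party divisor method with divisors $g(0),g(1),\dots$. It determines
$\phi$, since $g(n-1)=\tau^n_n/(1-\tau^n_n)$. For $\phi(k)=k^2$ it gives the
thresholds of 2RP.

\begin{proposition}\label{prop:two}
For every convex cost function $\phi$, the set $f_\phi(R_w(z,z'))$ is the union of
the layers $L_k(z,z')$ with $\tau^n_k\le w\le\tau^n_{k+1}$, where $\tau=\tau^\phi$.
\end{proposition}
\begin{proof}
Suppose that $x$ lies in no layer, so $d(z,x)+d(x,z')>n$. For
$k=\min(d(z,x),n)$, the rankings in $L_k(z,z')$ are at least as close as $x$ to
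both $z$ and $z'$, and strictly closer to one of them. Hence $x$ is not selected.
The cost is constant on each layer. Passing from layer $k-1$ to layer $k$ changes
it by $(1-w)g(k-1)-w\,g(n-k)$, which has the sign of $\tau^n_k-w$.
\end{proof}

\subsection{Characterizations by Reinforcement}\label{sec:char}

\paragraph{Reinforcement.}
An SPF $f$ satisfies \emph{reinforcement} if $f(R+R')=f(R)\cap f(R')$ for all
profiles $R,R'$ with $f(R)\cap f(R')\ne\emptyset$.

\medskip
Every rule that minimizes $\sum_z R(z)\,c(z,x)$ for some function $c$ satisfies
reinforcement. These rules are the \emph{ranking scoring functions}, and they
include all $f_\phi$. For comparison, recall that $f$ is \emph{neutral} if it
commutes with renaming the alternatives, and \emph{continuous} if for all $R,R'$
there is $\lambda>0$ with $f(\lambda R+R')\subseteq f(R)$. We assume neither
property.

\begin{theorem}\label{thm:main}
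For every SPF $f$, the following are equivalent.
\begin{enumerate}
\item[(i)] $f$ is the Squared Kemeny rule.
\item[(ii)] $f$ satisfies reinforcement and 2RP.
\item[(iii)] $f$ is non-trivial and satisfies reinforcement and inclusive 2RP.
\end{enumerate}
\end{theorem}

We derive this from the following result, which is proved in
Appendix~\ref{app:general}.

\begin{theorem}\label{thm:general}
Let $f$ be a non-trivial SPF that satisfies reinforcement and follows a threshold
system $\tau$. Then:
\begin{enumerate}
\item[(a)] $\tau=\tau^\phi$ for a convex cost function $\phi$;
\item[(b)] $f(R)\subseteq f_\phi(R)$ for every profile $R$;
\item[(c)] if $f$ follows $\tau$ with ties, then $f=f_\phi$.
\end{enumerate}
\end{theorem}

Conversely, by Proposition~\ref{prop:two}, $f_\phi$ is non-trivial and follows
$\tau^\phi$, and it does so with ties if $\phi$ takes values in $\F$. So the
theorem identifies exactly which threshold systems have a non-trivial reinforcing
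extension. Of the $\binom{D+1}{2}$ parameters of a threshold system, only $D-1$
remain free.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:two} shows that (i) implies (ii). An SPF satisfying 2RP
returns $\{z\}$ for $R_w(z,z')$ when $w$ is small, so (ii) implies (iii). Under
(iii), $f$ follows $\tau^\phi$ with ties for $\phi(k)=k^2$, and
Theorem~\ref{thm:general}(c) gives (i).
\end{proof}

Part (b) shows that the ties prescribed by 2RP matter only for tie-breaking. If a
reinforcing SPF satisfies \eqref{eq:2rp} whenever $wn$ has a unique nearest
integer, then every ranking that it selects is a Squared Kemeny ranking.

Next, for $p>0$, let $f_p$ be the \emph{$p$-Kemeny rule}, which minimizes
$\sum_z R(z)\,d(z,x)^p$.

\begin{corollary}\label{cor:p}
Let $\F=\mathbb R$, $m\ge3$, and $p>0$. The rule $f_p$ is the only reinforcing SPF
that agrees with $f_p$ on all two-ranking profiles if and only if $p>1$.
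\end{corollary}
\begin{proof}
For $p>1$, apply Proposition~\ref{prop:two} and Theorem~\ref{thm:general}(c) to
$\phi(k)=k^p$. For the other cases, we write rankings as orders of three
alternatives $a,b,c$, followed by the remaining alternatives in a fixed order.

For $p=1$, modify the Kemeny rule by counting a disagreement on $\{a,b\}$ twice.
On a two-ranking profile, both rules return the heavier ranking, or all layers if
the weights are equal. On $\delta_{abc}+\delta_{bca}+\delta_{cab}$, the Kemeny rule
selects $bca$. The modified rule does not, as $bca$ has cost $6$ and $abc$ has
cost $5$.

For $p<1$, we have $k^p+l^p\ge(k+l)^p$, with equality only if $kl=0$. Hence, on
two-ranking profiles, $f_p$ agrees with the reinforcing rule
$R\mapsto\arg\max_x R(x)$. On $\delta_{abc}+\delta_{bac}+\delta_{bca}$, the latter
rule selects $abc$. But $f_p$ does not, as $abc$ has cost $1+2^p$ and $bac$ has
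cost $2$.
\end{proof}

For $\F=\mathbb Q$, Theorem~\ref{thm:general} gives the same uniqueness for
integers $p\ge2$, and uniqueness up to tie-breaking for all real $p>1$.

\subsection{Named Voters}\label{sec:voters}

Describing the input by weights builds anonymity and homogeneity into the model.
We now remove these assumptions too. An \emph{election} assigns a ranking to each
voter in a finite non-empty subset of $\mathbb N$. Its profile counts how often
each ranking occurs. An \emph{election rule} $F$ maps elections to non-empty sets
of rankings, and it may depend on the names of the voters. It satisfies
reinforcement if $F(E+E')=F(E)\cap F(E')$ whenever $E$ and $E'$ have disjoint sets
of voters and the intersection is non-empty. It satisfies 2RP if \eqref{eq:2rp}
holds for all elections in which exactly two rankings occur.

\begin{theorem}\label{thm:voters}
The Squared Kemeny rule is the only election rule that satisfies reinforcement and
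2RP.
\end{theorem}
\begin{proof}
Let $F$ satisfy both axioms. Call an election \emph{balanced} if all $m!$ rankings
occur equally often in it.

\medskip\noindent\textbf{Step 1:} We show that $F(E)=\Rk$ for every balanced
election $E$. By (P1), it suffices to take $x\in F(E)$ and $y$ adjacent to $x$,
and to prove that $y\in F(E)$. Consider a voter of $E$ with ranking $z$. If
$d(z,x)=k$ and $d(z,y)=k+1$, we group her with $2k+1$ new voters who report $y$. If
$d(z,y)=k$ and $d(z,x)=k+1$, we group her with $2k+1$ new voters who report $x$.
By 2RP, both $x$ and $y$ are selected in each group. Hence $x,y\in F(E+T)$, where
$T$ is the election formed by all new voters.

In $T$, the number of voters reporting $y$ minus the number reporting $x$ is the
sum of $d(z,y)^2-d(z,x)^2$ over the voters of $E$. This sum is $0$ by (P3), so 2RP
gives $F(T)=\{x,y\}$. Since $x\in F(E)\cap F(T)$, reinforcement yields
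$y\in F(E+T)\subseteq F(E)$.

\medskip\noindent\textbf{Step 2:} We use balanced elections in the way that
\citet{You74} uses cancellation. Let $E$ and $E'$ have the same profile and
disjoint sets of voters. Choose $T$ on further new voters so that $E+T$, and hence
$T+E'$, is balanced. By Step~1 and reinforcement,
\[
  F(E)=F\bigl(E+(T+E')\bigr)=F\bigl((E+T)+E'\bigr)=F(E').
\]
If the sets of voters overlap, we compare both elections with a third one. So $F$
depends only on the profile, and by reinforcement it is unchanged when the profile
is multiplied by a positive integer. It therefore defines an SPF over
$\F=\mathbb Q$ that satisfies reinforcement and 2RP, and Theorem~\ref{thm:main}
applies.
\end{proof}

\subsection{Limits of the Characterization}\label{sec:limits}

Both 2RP and reinforcement are equalities of sets, so together they consist of
four inclusions. Theorem~\ref{thm:main} replaces one of them by non-triviality.
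Items (a), (d), and (e) below show that none of the other three can be omitted.
Items (b) and (c) concern two natural ways of restricting 2RP to fewer profiles.

\begin{proposition}\label{prop:limits}
Let $m\ge3$. For each of the following lists of properties, there is a non-trivial
SPF $f\ne\sqK$ that has them.
\begin{enumerate}
\item[(a)] Reinforcement, neutrality, continuity, and \eqref{eq:2rp} with
$\subseteq$ in place of equality. Moreover, $f(R)\cap\sqK(R)=\emptyset$ for some
profile $R$.
\item[(b)] Reinforcement, neutrality, continuity, and \eqref{eq:2rp} whenever
$z'=\bar z$.
\item[(c)] Reinforcement, neutrality, and \eqref{eq:2rp} whenever $wn$ has a unique
nearest integer.
\item[(d)] 2RP, and $f(R+R')\supseteq f(R)\cap f(R')$ for all $R,R'$.
\item[(e)] 2RP, and $f(R+R')\subseteq f(R)\cap f(R')$ whenever the intersection is
non-empty.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:limits}. Item (a) is perhaps the least expected.
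A rule can return only proportional rankings on two-ranking profiles, satisfy all
the other axioms of \citet{LPW24}, and still fail to be a refinement of $\sqK$. So
the characterization depends on selecting \emph{all} rankings of a layer.

\section{Conclusions and Future Work}

Reinforcement and 2RP characterize the Squared Kemeny rule without any assumption
of symmetry or continuity. More generally, every rule that minimizes a strictly
convex increasing function of the swap distance is the unique reinforcing extension
of a divisor method, provided that the weights can express its thresholds. The
proof of Theorem~\ref{thm:general} uses no property of rankings beyond (P1)--(P3).
It therefore also applies to $\{0,1\}^D$ with the Hamming distance, that is, to
decisions on independent binary issues.

We leave three questions open. First, we do not know whether the condition
$\tau^1_1<\dots<\tau^D_D$ can be removed if $\phi$ is allowed to be non-convex. Our
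proof needs convexity in Lemma~\ref{lem:chain}. Second, it would be interesting to
describe the reinforcing rules that satisfy \eqref{eq:2rp} only when $wn$ is an
integer. Third, our argument bypasses the conjecture of \citet{CRX09} that every
neutral, continuous, and reinforcing SPF is a ranking scoring function, and it does
not settle that conjecture.

\appendix

\section{Proof of Theorem \ref{thm:general}}\label{app:general}

Fix a non-trivial SPF $f$ that satisfies reinforcement and follows $\tau$. Whenever
we choose a coefficient for a profile, we choose it in $\F$, which is dense in
$\mathbb R$. We begin with the unanimous profiles.

\begin{lemma}\label{lem:unanimous}
For every ranking $z$, we have $f(\delta_z)=\{z\}$.
\end{lemma}
\begin{proof}
Write $B_z=f(\delta_z)$. We first show that $B_z$ is a ball around $z$. Let
$y\in B_z$ and $k=d(z,y)$, and choose $w\in(\tau^D_k,\tau^D_{k+1})$. Then $y$ is
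selected at both $\delta_z$ and $R_w(z,\bar z)$. For $0<w'<w$, the profile
$R_{w'}(z,\bar z)$ is a positive combination of these two, so reinforcement gives
$f(R_{w'}(z,\bar z))\subseteq B_z$. Varying $w'$ and applying \eqref{eq:follow}, we
see that $B_z$ contains all rankings within distance $k$ of $z$. In particular,
$z\in B_z$.

Next, we claim that
\begin{equation}\label{eq:balls}
  B_z\cap B_{z'}\ne\emptyset\quad\Longrightarrow\quad z,z'\in B_z\cap B_{z'} .
\end{equation}
This is clear if $z=z'$. Otherwise, $f(R_w(z,z'))=B_z\cap B_{z'}$ for all $w$, and
this set contains $z$ for small $w$ and $z'$ for large $w$.

Suppose that $B_z\ne\{z\}$, and let $y\in B_z$. Then $B_y\ne\{y\}$, because either
$y=z$, or $z\in B_y$ by \eqref{eq:balls}. So the ball $B_y$ contains every ranking
$y'$ adjacent to $y$. Applying \eqref{eq:balls} to $y$ and $y'$ gives
$y\in B_{y'}$, and applying it to $y'$ and $z$ then gives $y'\in B_z$. By (P1), it
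follows that $B_z=\Rk$. We have also seen that $B_y\ne\{y\}$ for all $y\in B_z$, so
the same argument gives $B_y=\Rk$ for all $y$. By reinforcement, $f$ is trivial,
which is a contradiction.
\end{proof}

The next lemma is the usual separation argument. Note that it needs no continuity.

\begin{lemma}\label{lem:separation}
There are non-zero vectors $u^{xy}=-u^{yx}\in\mathbb R^{\Rk}$, for all $x\ne y$,
such that $u^{xy}\cdot R\ge0$ whenever $x\in f(R)$.
\end{lemma}
\begin{proof}
Fix an unordered pair $\{x,y\}$ and let
\[
  K=\{P-Q : P,Q \text{ are profiles with } f(P)=\{x\} \text{ and } f(Q)=\{y\}\}.
\]
This set is non-empty by Lemma~\ref{lem:unanimous}, it is closed under positive
$\F$-linear combinations by reinforcement, and it does not contain $0$. Its real
convex hull does not contain $0$ either. Otherwise, $0$ would be a convex
combination of affinely independent points of $K$. The coefficients would be the
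unique solution of a linear system over $\F$, so they would lie in $\F$, and we
would get $0\in K$. Hence there is a non-zero real vector $u$ with $u\cdot v\ge0$
for all $v\in K$.

If $x\in f(R)$, then $f(R+\varepsilon\delta_x)=\{x\}$ for all $\varepsilon>0$, so
$R+\varepsilon\delta_x-\varepsilon\delta_y\in K$. Letting $\varepsilon\to0$ gives
$u\cdot R\ge0$. In the same way, $y\in f(R)$ implies $u\cdot R\le0$. We set
$u^{xy}=u$ and $u^{yx}=-u$.
\end{proof}

Say that $x$ is \emph{beaten} at $v\in\mathbb R^{\Rk}$ if $u^{xy}\cdot v<0$ for some
$y\ne x$. For each $x$, the vectors at which $x$ is unbeaten form a closed set.
These finitely many sets cover all profiles, and the profiles are dense in the
non-negative orthant. Therefore,
\begin{equation}\label{eq:unbeaten}
  \text{at every } v\in\mathbb R_{\ge0}^{\Rk}, \text{ some ranking is unbeaten.}
\end{equation}

The following two lemmas adapt arguments from Appendix~A of \citet{LPW24} to
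arbitrary thresholds.

\begin{lemma}\label{lem:signs}
Let $x\ne y$ and $u=u^{xy}$.
\begin{enumerate}
\item[(i)] If $d(z,x)\le d(z,y)$, then $u(z)\ge0$. If $d(z,x)\ge d(z,y)$, then
$u(z)\le0$.
\item[(ii)] We have $u(x)>0$ and $u(\bar x)<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $d(z,x)\le d(z,y)$, then \eqref{eq:follow} provides $w<w'$ with
$x\in f(R_w(z,\bar z))$ and $y\in f(R_{w'}(z,\bar z))$. Thus
\[
  \tfrac{1-w}{w}\,u(z)+u(\bar z)\ \ge\ 0\ \ge\ \tfrac{1-w'}{w'}\,u(z)+u(\bar z),
\]
which implies $u(z)\ge0$. The second statement follows by exchanging $x$ and $y$.

(ii) By (i), $u(x)\ge0\ge u(y)$. Suppose that $u(x)=0$. For every $z\ne x$ we have
$x\in f(R_w(x,z))$ when $w$ is small, so $u(z)\ge0$. In particular, $u(y)=0$. The
same argument applied to $y$ now gives $u(z)\le0$ for all $z$. Hence $u=0$, a
contradiction. Finally, $y\in f(R_w(x,\bar x))$ for some $w$, so
$(1-w)u(x)+w\,u(\bar x)\le0$. This shows that $u(\bar x)<0$.
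\end{proof}

From now on, let $g(k)=\tau^{k+1}_{k+1}/(1-\tau^{k+1}_{k+1})$ for $0\le k<D$, and
let $\phi(k)=\sum_{j<k}g(j)$. By the definition of a threshold system, $g$ is
positive and strictly increasing. The next lemma proves part (a) of the theorem.

\begin{lemma}\label{lem:adjacent}
The function $\phi$ is a convex cost function, and $\tau=\tau^\phi$. For adjacent
$x,y$ and all $v\in\mathbb R^{\Rk}$, we have
$u^{xy}\cdot v=u^{xy}(x)\,\bigl(C_v(y)-C_v(x)\bigr)$.
\end{lemma}
\begin{proof}
Let $x,y$ be adjacent and $u=u^{xy}$. Suppose that $x\in L_k(z,z')$ and
$y\in L_{k+1}(z,z')$, and put $n=d(z,z')$ and $\theta=\tau^n_{k+1}$. At
$R_w(z,z')$, the ranking $x$ is selected for $w$ slightly below $\theta$, and $y$
is selected for $w$ slightly above $\theta$. Taking limits,
\begin{equation}\label{eq:threshold}
  (1-\theta)\,u(z)+\theta\,u(z')=0 .
\end{equation}
By (P1), every $z$ is closer by exactly $1$ to one of $x$ and $y$. If it is closer
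to $x$, then \eqref{eq:threshold} with $z'=y$ gives $u(z)=-g(d(z,x))\,u(y)$.
Symmetrically, if it is closer to $y$, then $u(z)=-g(d(z,y))\,u(x)$. Taking $z=x$
and $z=y$ yields $u(x)=g(0)^2u(x)$. As $u(x)>0$, we get $g(0)=1$ and $u(y)=-u(x)$.
So $\phi$ is a convex cost function, and for all $z$,
\[
  u(z)=u(x)\,\bigl(\phi(d(z,y))-\phi(d(z,x))\bigr).
\]
Finally, let $0\le k<n\le D$, take any chain, and apply \eqref{eq:threshold} to
$(z,x,y,z')=(\gamma_0,\gamma_k,\gamma_{k+1},\gamma_n)$. We obtain
$(1-\theta)g(k)=\theta\,g(n-k-1)$ for $\theta=\tau^n_{k+1}$, which is
\eqref{eq:divisor}.
\end{proof}

It remains to pass from adjacent pairs to all pairs. We prepare this with two
lemmas that do not refer to $f$. In both, $\K$ is a subfield of $\mathbb R$ that
contains the values of $\phi$. The first lemma shows that the costs along a chain
can be prescribed freely, and that the chain can be tied by removing weight from
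the reverse chain.

\begin{lemma}\label{lem:chain}
Let $\gamma_0,\dots,\gamma_D$ be a chain and $\Gamma=\{\gamma_0,\dots,\gamma_D\}$.
\begin{enumerate}
\item[(i)] The linear map $v\mapsto(C_v(\gamma_0),\dots,C_v(\gamma_D))$ from
$\K^{\Rk}$ to $\K^{D+1}$ is onto.
\item[(ii)] If $z\notin\Gamma$ and $k=d(\gamma_0,z)$, then
$d(\bar\gamma_i,z)\le d(\bar\gamma_i,\gamma_k)$ for all $i$, with strict inequality
for $i=k$.
\item[(iii)] There are positive $a,\nu_0,\dots,\nu_D\in\K$ such that all entries of
$S=a\one-\sum_i\nu_i\delta_{\bar\gamma_i}$ are positive and
$\arg\min_x C_S(x)=\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the symmetric matrix $M$ with entries
$M_{ij}=\phi(d(\bar\gamma_i,\gamma_j))=\phi(D-|i-j|)$, for $0\le i,j\le D$.

(i) It suffices to show that $M$ is positive definite, which is a discrete version
of the criterion of \citet{Pol49}. Write $s_+=\max(s,0)$ and $g(-1)=0$. Then
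$\phi(k)=\sum_{t=0}^{D-1}(g(t)-g(t-1))(k-t)_+$, and so
\[
  M_{ij}=\textstyle\sum_{r=1}^{D}\beta_r\,(r-|i-j|)_+,
  \qquad\text{where } \beta_r=g(D-r)-g(D-r-1)>0 .
\]
The number $(r-|i-j|)_+$ is the size of the intersection of $\{i+1,\dots,i+r\}$ and
$\{j+1,\dots,j+r\}$. Hence each summand is a positive multiple of a Gram matrix,
and for $r=1$ this Gram matrix is the identity.

(ii) The triangle inequality gives
$d(\gamma_i,z)\ge|k-i|=d(\gamma_i,\gamma_k)$, and this is strict for $i=k$ because
$z\ne\gamma_k$. Now apply (P2).

(iii) Let $\mu$ minimize $\mu^{\top}M\mu$ over all real probability vectors, and let
$\lambda>0$ be the minimum. By first-order optimality, $(M\mu)_j\ge\lambda$ for all
$j$, with equality if $\mu_j>0$. Suppose that $\mu_j=0$ for some $j$.

If the support of $\mu$ lies entirely on one side of $j$, let $i$ be its element
nearest to $j$. As $\phi$ is strictly increasing, $(M\mu)_j<(M\mu)_i=\lambda$, a
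contradiction. Otherwise, let $i<j<i'$ be the nearest elements of the support on
both sides. For each $s$ in the support, the function $t\mapsto\phi(D-|s-t|)$ is
strictly convex on $\{i,\dots,i'\}$. Hence so is $t\mapsto(M\mu)_t$, which equals
$\lambda$ at both ends. Again we get $(M\mu)_j<\lambda$.

So $\mu$ is positive, and $\nu=\mu/\lambda$ solves $M\nu=(1,\dots,1)^{\top}$. Its
entries lie in $\K$, because $M$ is an invertible matrix over $\K$. Choose an
integer $a>\max_i\nu_i$. Since $C_{\one}$ and $j\mapsto(M\nu)_j$ are constant, $C_S$
is constant on $\Gamma$. For $z\notin\Gamma$, part (ii) gives
$C_S(z)>C_S(\gamma_k)$.
\end{proof}

The second lemma is a dimension count that we will use twice. For $x\ne y$, let
\[
  H_{xy}=\{v\in\K^{\Rk} : C_v(x)=C_v(y)\}.
\]
This is a hyperplane, since it does not contain $\delta_x$. Suppose that we are
given subspaces $W_{xy}=W_{yx}$ of $\K^{\Rk}$ for all $x\ne y$. Call the pair
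$\{x,y\}$ \emph{settled} if $H_{xy}\subseteq W_{xy}$. For a chain and an index
$t\ge1$, call a set $J\subseteq\{0,\dots,D\}$ \emph{admissible} if
\begin{itemize}
\item $J=\emptyset$, or
\item $J=\{i,\dots,D\}$ for some $i>t$, or
\item $J=\{i\}$ for some $0<i<t$ such that $\{\gamma_{i-1},\gamma_{i+1}\}$ is
settled.
\end{itemize}
A \emph{test vector} for $J$ is a vector $v\in\K^{\Rk}$ such that
$C_v(\gamma_j)-\chi_J(j)$ does not depend on $j$, where $\chi_J$ is the indicator
function of $J$.

\begin{lemma}\label{lem:span}
All pairs are settled if the following three conditions hold.
\begin{enumerate}
\item[(W1)] All adjacent pairs are settled.
\item[(W2)] If $d(z,x)=d(z,y)$, then $\delta_z\in W_{xy}$.
\item[(W3)] For every chain and every $t\ge1$, all test vectors for admissible sets
lie in $W_{\gamma_0\gamma_t}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t=d(x,y)\ge2$, and take a chain with $\gamma_0=x$ and $\gamma_t=y$. Let $\rho$
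be the surjective map of Lemma~\ref{lem:chain}(i). Let $V\subseteq\K^{D+1}$ be the
span of the constant vectors and of the $\chi_J$ for admissible $J$. By (W3),
$\rho^{-1}(V)\subseteq W_{xy}$.

Suppose first that $t=2$. Then $V$ contains every $h$ with $h_0=h_1=h_2$. The
preimage of this set has codimension $1$ in $H_{xy}$, and it does not contain
$\delta_{\gamma_1}\in H_{xy}$. Since $\delta_{\gamma_1}\in W_{xy}$ by (W2), the pair
is settled.

Now let $t>2$. All pairs at distance $2$ are settled, so $\{i\}$ is admissible for
every $0<i<t$. Therefore $V=\{h:h_0=h_t\}$ and $\rho^{-1}(V)=H_{xy}$.
\end{proof}

We can now prove the two remaining parts of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Let $\K=\mathbb R$ and $W_{xy}=\{v:u^{xy}\cdot v=0\}$. If $\{x,y\}$ is settled, then
$u^{xy}\cdot v$ is a fixed multiple of $C_v(y)-C_v(x)$. The factor is positive, by
Lemma~\ref{lem:signs}(ii) applied to $v=\delta_x$. Consequently, a ranking is beaten
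at $v$ if it forms a settled pair with a ranking of strictly smaller cost $C_v$. It
thus suffices to show that all pairs are settled, because the rankings in $f(R)$ are
unbeaten at $R$.

Conditions (W1) and (W2) hold by Lemmas~\ref{lem:adjacent} and~\ref{lem:signs}(i).
We verify (W3) in three steps.

\medskip\noindent\textbf{Step 1:} We show that $u^{xy}\cdot\one=0$ for all $x\ne y$.
At $\one+\varepsilon\delta_x$ with $\varepsilon>0$, every ranking other than $x$ has
an adjacent ranking of smaller cost, namely one that is closer to $x$. So it is
beaten, and by \eqref{eq:unbeaten}, $x$ is unbeaten. Letting $\varepsilon\to0$ gives
$u^{xy}\cdot\one\ge0$. The claim follows by exchanging $x$ and $y$.

\medskip\noindent\textbf{Step 2:} Fix a chain $\Gamma$ and the vector $S$ of
Lemma~\ref{lem:chain}(iii). Say that $v$ \emph{descends to} $\gamma\in\Gamma$ if
every other element of $\Gamma$ forms a settled pair with an element of $\Gamma$ of
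strictly smaller cost $C_v$. We show that
\begin{equation}\label{eq:descend}
  v \text{ descends to }\gamma\quad\Longrightarrow\quad
  u^{\gamma\gamma'}\cdot v\ge0\ \text{ for all }\gamma'\in\Gamma\setminus\{\gamma\}.
\end{equation}
Let $z\notin\Gamma$ and $k=d(\gamma_0,z)$. By Lemmas~\ref{lem:chain}(ii)
and~\ref{lem:signs}, we have $u^{\gamma_kz}(\bar\gamma_i)\le0$ for all $i$, with
strict inequality for $i=k$. Together with Step~1, this gives
\[
  u^{\gamma_kz}\cdot S=-\textstyle\sum_i\nu_i\,u^{\gamma_kz}(\bar\gamma_i)>0 .
\]
So for every $v$ and all large $N$, the vector $NS+v$ is non-negative, and every
$z\notin\Gamma$ is beaten at it. If $v$ descends to $\gamma$, then the elements of
$\Gamma\setminus\{\gamma\}$ are beaten there too, because $C_S$ is constant on
$\Gamma$. By \eqref{eq:unbeaten}, we conclude that
\begin{equation}\label{eq:large}
  u^{\gamma\gamma'}\cdot(NS+v)\ge0\quad\text{for all large } N .
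\end{equation}
By (W1), the vector $\delta_\gamma$ descends to $\gamma$. Using it in
\eqref{eq:large} and letting $N\to\infty$ shows that $u^{\gamma\gamma'}\cdot S\ge0$.
This holds for all ordered pairs in $\Gamma$, so $u^{\gamma\gamma'}\cdot S=0$. Now
\eqref{eq:large} reduces to \eqref{eq:descend}.

\medskip\noindent\textbf{Step 3:} Let $x=\gamma_0$ and $y=\gamma_t$, and let $v$ be
a test vector for an admissible set $J$. We claim that
$v+\varepsilon\delta_\gamma$ descends to $\gamma$ for $\gamma\in\{x,y\}$ and every
$\varepsilon>0$. From any $\gamma_j\ne\gamma$, take one step along the chain towards
$\gamma$. This step can enter $J$ from outside only if $J=\{i\}$ with $0<i<t$. In
that case, take two steps instead, skipping $\gamma_i$. Either way, we move along a
settled pair, $C_v$ does not increase, and the distance to $\gamma$ decreases. This
proves the claim.

By \eqref{eq:descend}, we have $u^{xy}\cdot(v+\varepsilon\delta_x)\ge0$ and
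$u^{yx}\cdot(v+\varepsilon\delta_y)\ge0$. Letting $\varepsilon\to0$ gives
$u^{xy}\cdot v=0$. So (W3) holds, and Lemma~\ref{lem:span} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(c)]
Suppose that $f$ follows $\tau$ with ties. Then $\phi$ takes values in $\F$, and we
may take $\K=\F$. Let $T_{xy}$ be the set of profiles at which both $x$ and $y$ are
selected, and let $W_{xy}$ be its span. We first observe that for every profile $R$,
\begin{equation}\label{eq:tie}
  R\in W_{xy}\ \text{ and }\ x\in f(R)\quad\Longrightarrow\quad y\in f(R).
\end{equation}
Indeed, $T_{xy}$ is closed under positive combinations. So either $R\in T_{xy}$, or
$R+P=Q$ for some $P,Q\in T_{xy}$. In the latter case, $x\in f(R)\cap f(P)$, and
reinforcement gives $y\in f(Q)\subseteq f(R)$. We now verify the conditions of
Lemma~\ref{lem:span}.

\medskip\noindent\textbf{(W1):} Let $x,y$ be adjacent. Consider the profiles
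$\delta_z+g(d(z,x))\,\delta_y$ for $z$ closer to $x$, and
$\delta_z+g(d(z,y))\,\delta_x$ for $z$ closer to $y$. By the definition of $g$, each
of them lies at the threshold between the layers of $x$ and $y$. So they belong to
$T_{xy}$, and by part (b) also to $H_{xy}$. One of them is $\delta_x+\delta_y$, so
modulo their span every $\delta_z$ is a multiple of $\delta_x$. Their span therefore
has codimension at most $1$, and it equals $H_{xy}$.

\medskip\noindent\textbf{(W2):} If $d(z,x)=d(z,y)$, then $x$ and $y$ lie in the same
layer between $z$ and $\bar z$. Hence $R_w(z,\bar z)\in T_{xy}$ for two different
values of $w$, and $\delta_z$ is a linear combination of these two profiles.

\medskip\noindent\textbf{(W3):} Let $x=\gamma_0$ and $y=\gamma_t$, let $v$ be a test
vector for an admissible set $J$, and take $S$ from Lemma~\ref{lem:chain}(iii). For
a large integer $N$, the vector $R=NS+v$ is a profile with
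$f_\phi(R)=\{\gamma_j:j\notin J\}$. By part (b), $f(R)$ is a non-empty subset of
this set. Any two consecutive elements of the set have equal cost and form a settled
pair. So \eqref{eq:tie} shows that $f(R)$ is the whole set, and thus $R\in T_{xy}$.
The special case $v=0$ and $J=\emptyset$ gives $S\in T_{xy}$. Hence
$v=R-NS\in W_{xy}$.

\medskip
By Lemma~\ref{lem:span}, all pairs are settled. Now let $R$ be any profile, let
$x\in f(R)$, and let $y\in f_\phi(R)\setminus\{x\}$. By part (b), $x$ and $y$ have
the same cost, so $R\in H_{xy}\subseteq W_{xy}$. Then \eqref{eq:tie} gives
$y\in f(R)$. Therefore $f=f_\phi$.
\end{proof}

\section{Proof of Proposition \ref{prop:limits}}\label{app:limits}

\paragraph{(a)}
Let $\varepsilon=1/D$. For adjacent rankings $p,q$, put
$\alpha(p,q)=1+\varepsilon$ if they differ in the top two positions, and
$\alpha(p,q)=1$ otherwise. Define
\[
  c(z,x)=\min\ \textstyle\sum_{i=1}^{k}(2i-1)\,\alpha(p_{i-1},p_i),
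\]
where $k=d(z,x)$ and the minimum ranges over all shortest paths
$z=p_0,\dots,p_k=x$. The ranking scoring function $f$ with costs $c$ is reinforcing,
neutral, and continuous. We have $k^2\le c(z,x)\le(1+\varepsilon)k^2$, and
$(1+\varepsilon)(k-1)^2<k^2$ for $1\le k\le D$. So $d(z,x')<d(z,x)$ implies
$c(z,x')<c(z,x)$.

Let $x\in f(R_w(z,z'))$, and put $n=d(z,z')$, $k=d(z,x)$, and $l=d(z',x)$. By (P1)
and the triangle inequality, $e=(k+l-n)/2$ is an integer with $0\le e\le\min(k,l)$.
If $e>0$, then the rankings in $L_{k-e}(z,z')$ are strictly closer than $x$ to both
$z$ and $z'$, which is impossible. So $x\in L_k(z,z')$.

Join optimal paths for $c(z,x)$ and $c(z',x)$ to get a shortest path
$z=p_0,\dots,p_n=z'$ with $p_k=x$. Write $\alpha_i=\alpha(p_{i-1},p_i)$ and
\[
  \Phi(j)=(1-w)\textstyle\sum_{i\le j}(2i-1)\,\alpha_i
          +w\sum_{i>j}(2(n-i)+1)\,\alpha_i .
\]
The number $\Phi(j)$ is at least the total cost of $p_j$, with equality for $j=k$.
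Hence $k$ minimizes $\Phi$. Since $\Phi(j)-\Phi(j-1)=\alpha_j\,(2j-1-2wn)$, this
implies $|k-wn|\le\frac12$. So \eqref{eq:2rp} holds with $\subseteq$.

Finally, write rankings as in the proof of Corollary~\ref{cor:p}, and let
$R=3\delta_{abc}+\delta_{cba}$. Then $\sqK(R)=\{bac,acb\}$. Under $f$, the total cost
of $bac$ is $3(1+\varepsilon)+(4+\varepsilon)=7+4\varepsilon$, and that of $acb$ is
$3+(4+3\varepsilon)=7+3\varepsilon$. So $f(R)=\{acb\}$. For small $\eta>0$, the
profile $R+\eta\,\delta_{bac}$ has output $\{acb\}$ under $f$ and output $\{bac\}$
under $\sqK$.

\paragraph{(b)}
Take $f_\phi$ with increments $g(k)=(2D-1)/(2(D-k)-1)$. By \eqref{eq:divisor},
$\tau^D_k=(2k-1)/(2D)$, so Proposition~\ref{prop:two} gives \eqref{eq:2rp} for
$z'=\bar z$. As $D\ge3$, we have $g(1)\ne3$. Hence $\tau^2_2\ne\frac34$, and
$f_\phi\ne\sqK$.

\paragraph{(c)}
Let $f$ select those rankings in $\sqK(R)$ that minimize $\sum_z R(z)\,d(z,x)$. This
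rule is neutral. It is reinforcing, because it lexicographically minimizes a pair of
additive costs. The second cost is constant on each layer, so \eqref{eq:2rp} holds
whenever its right-hand side is a single layer. For $n=2$ and $w=\frac14$, the rule
$\sqK$ returns layers $0$ and $1$, while $f$ returns only layer $0$.

\paragraph{(d)}
Let $f(R)=\sqK(R)$ if at most two rankings have positive weight, and $f(R)=\Rk$
otherwise. If $R+R'$ contains at least three rankings, the required inclusion is
immediate. Otherwise, it follows from reinforcement of $\sqK$. The two rules differ
at $\one+\delta_x$.

\paragraph{(e)}
Fix a linear order on $\Rk$. Let $f(R)=\sqK(R)$ if at most two rankings have positive
weight, and $f(R)=\{\min\sqK(R)\}$ otherwise. Suppose that
$f(R)\cap f(R')\ne\emptyset$, so that $\sqK(R+R')=\sqK(R)\cap\sqK(R')$. If both
profiles contain at most two rankings, the required inclusion follows. Otherwise, we
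may assume that $R$ contains at least three. Then $x=\min\sqK(R)$ lies in $f(R')$, so
it is also the minimum of $\sqK(R+R')$. Hence $f(R+R')=\{x\}=f(R)\cap f(R')$. The two
rules differ at $\one$. \qed

\end{document}
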